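\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Effective Cones of Spaces of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the effective cone of the space of codimension two complete intersections in $\PP^N$ up to a universal constant, and asymptotically in several ranges. For each $N \geq 4$ and all but finitely many degrees $2 \leq d_1 < d_2$, we show that the discriminant is big on every subvariety of small codimension. It follows that complete families of smooth complete intersections are confined to a locus of large codimension.
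\end{abstract}
\maketitle

\section{Introduction}

Given a class of smooth projective varieties, one would like to know whether its members can move in a complete family without degenerating. For hypersurfaces of degree at least two in $\PP^N$ they cannot, because the discriminant is ample and its complement is affine. The same reasoning covers complete intersections of hypersurfaces of equal degree. In general the problem is much harder, even for curves in $\PP^3$ (see \cite{CR}). The first case in which the discriminant can fail to be ample is that of two equations of different degrees, and this is the case we study.

Fix $N \geq 2$ and $1 \leq d_1 < d_2$. Let $S = \CC[x_0, \ldots, x_N]$, let $k = d_2 - d_1$, and put
$$ m = \dim S_{d_1}, \qquad r = \dim S_k, \qquad q = \dim S_{d_2} - r . $$
Multiplication of forms defines a vector bundle $E$ of rank $q$ and degree $r$ on $\PP(S_{d_1})$:
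$$ 0 \to S_k \otimes \OO(-1) \to S_{d_2} \otimes \OO \to E \to 0 . $$
A point of $\Hb = \PP(E)$ consists of a form $F$ of degree $d_1$ and a form $G$ of degree $d_2$ modulo $F$, each up to a scalar. The smooth complete intersections $\{F = G = 0\}$ form an open set $H \subset \Hb$, whose complement is the discriminant divisor $\Delta$. We write $\OO(a,b)$ for the line bundle whose sections have degree $a$ in $F$ and degree $b$ in $G$. One edge of the effective cone is spanned by $\OO(1,0)$, which defines the fibration $\Hb \to \PP(S_{d_1})$. The other edge is described by a single number.

\begin{definition}
The \textbf{slope} of $\OO(a,b)$, for $b>0$, is $a/b$. The \textbf{effective slope} $\tau$ of $\Hb$ is the infimum of the slopes of effective divisors. Thus $\overline{NE}^1(\Hb)$ is spanned by $\OO(1,0)$ and $\OO(\tau,1)$.
\end{definition}

The birational geometry of $\Hb$ was investigated by Benoist in \cite{Ben}, with complete families in view. He asked whether $\Hb$ is a Mori dream space whose effective cone is spanned by $\OO(1,0)$ and $\Delta$. One could then hope to contract $\Delta$, and so to find complete curves in $H$. He carried out the minimal model program in two degenerate cases, namely $d_1 = 1$ and the analogous problem on $\PP^1$. The space with $(N,d_1,d_2) = (3,2,3)$ also appears in the study of genus four curves in \cite{CMJL}.

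In this paper we locate the second edge of the cone, and find that it is almost never spanned by $\Delta$. The position of the edge is governed by the following quantities.

\begin{definition}
The \textbf{expected slope} $\tau_0$ and the \textbf{error parameter} $\theta$ are
$$ \tau_0 = \frac{\max(m,r)}{q}, \qquad \theta = \frac{\min(m,r)}{\min(\max(m,r),\, q)} . $$
\end{definition}

The Hilbert function of $S/(F)$ is strictly increasing and equals $m-1$ in degree $d_1$. Hence $m \leq q$, so that $\theta \leq 1$ and $\dim \Hb = m+q-2 \leq 2q$.

\begin{theorem}
\label{ConeTheorem}
For all $N \geq 2$ and $1 \leq d_1 < d_2$ we have
$$ \frac{1}{1+\theta} \leq \frac{\tau}{\tau_0} \leq 12 . $$
Moreover, $\tau/\tau_0 = 1 + O\big(\sqrt{\theta \log (1/\theta)}\,\big)$ as $\theta \to 0$, with an absolute implied constant.
\end{theorem}

The parameter $\theta$ tends to zero when $N$ is fixed and $d_1/d_2$ tends to $0$ or $1$. It also does so when the degrees are fixed with $d_2 \neq 2d_1$ and $N$ tends to infinity.

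Our upper bound applies to subvarieties of $\Hb$ as well as to $\Hb$ itself. To state the consequence for the discriminant, put
$$ \omega = \frac{\min(d_1, d_2-d_1)}{d_2} . $$

\begin{theorem}
\label{MainTheorem}
For each $N \geq 4$ there is a constant $\kappa > 0$ such that the following holds for all but finitely many pairs $2 \leq d_1 < d_2$. The line bundle $\OO(\Delta)$ is big on every subvariety of $\Hb$ of codimension at most $\kappa \omega \dim \Hb$. All complete curves in $H$ are contained in a single closed subset of codimension greater than $\kappa \omega \dim \Hb$.
\end{theorem}

This codimension is at least a constant times $d_2^{N-2}$. When $d_1/d_2$ stays away from $0$ and $1$, it is a fixed proportion of $\dim \Hb$. For space curves the estimates are tighter, and we prove:

\begin{theorem}
\label{CurveTheorem}
Let $N = 3$. For all but finitely many pairs $4 \leq d_1 < d_2$ the divisor $\Delta$ is big, and no complete curve in $H$ passes through the general point.
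\end{theorem}

Benoist's question therefore has a negative answer for almost all degrees in each $\PP^N$ with $N \geq 4$. The same is true in $\PP^3$ once curves on quadrics and cubics are set aside. We do not decide whether $\Delta$ is big in those two families, in the finitely many remaining cases, or when $N=2$. Nor do we decide whether the special locus in Theorem \ref{MainTheorem} can be taken to be empty.

Our approach is to count divisors without writing any of them down. Sections of $\OO(a,b)$ are the polynomials in $(F,G)$ that are invariant under the unipotent group $G \mapsto G + KF$. A unipotent group cannot have too few invariants. If they all had large slope, they would outnumber the polynomials available in those degrees. Comparing the two counts gives an inequality for $\tau$.

The paper is organized as follows. Section 2 contains the counting argument. In Section 3 we prove lower bounds for $\tau$, deduce Theorem \ref{ConeTheorem}, and sharpen the count by means of the semistability of $E$. Sections 4 and 5 apply these estimates to the discriminant for $N \geq 4$ and for $N=3$, respectively.

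Notation: We work over $\CC$. Projective spaces and bundles parameterize lines, and subvarieties are closed and irreducible. For $0 \leq u < 1$ we write $\ell(u) = -\log(1-u)$. The number $\mu = r/q$ is the slope of the bundle $E$.

\section{Unipotent Invariants}

In this section we prove an inequality that holds whenever a class fails to be big on a subvariety of $\Hb$. We begin by translating the problem into invariant theory.

The vector group $S_k$ acts on $S_{d_1} \times S_{d_2}$ by $(F,G) \mapsto (F, G+KF)$, and $\mathbb{G}_m^2$ acts by scaling the two factors. The pairs for which $F$ is nonzero and does not divide $G$ form a principal bundle over $\Hb$ under the resulting connected group. Let $Z \subseteq \Hb$ be a subvariety of codimension $c$, and let $\widehat{Z} \subseteq S_{d_1} \times S_{d_2}$ be the closure of its preimage. This is an invariant subvariety of dimension $m+q+r-c$.

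Throughout the section, $A$ denotes the bigraded coordinate ring of $\widehat{Z}$, and $I \subseteq A$ the subring of $S_k$-invariants. A nonzero element of $I_{a,b}$ gives a nonzero section of $\OO(a,b)|_Z$. We write
$$ h_A(s,t) = \sum_{a,b} \dim A_{a,b} \, s^a t^b $$
for the Hilbert series, and similarly for $I$. Both series converge for $0 < s,t < 1$.

\begin{lemma}
\label{TwoCounts}
For $0 < s,t < 1$ we have $h_I(s,t) \leq (1-t)^r h_A(s,t)$. If moreover $t<s$, then
$$ h_A(s,t) \leq (1 - t/s)^{-r} h_I(s,t) . $$
\end{lemma}

\begin{proof}
Choose $(F_0,G_0) \in \widehat{Z}$ with $F_0 \neq 0$, and linear functions $y_1, \ldots, y_r$ on $S_{d_2}$ that restrict to coordinates on $F_0 S_k$. They restrict to coordinates on $FS_k$ for all $(F,G)$ in a dense open subset of $\widehat{Z}$. On the orbit of such a point the invariants are constant, while $(y_1, \ldots, y_r)$ takes every value in $\CC^r$. Hence the $y_i$ are algebraically independent over $I$. They have bidegree $(0,1)$, so the inclusion $I[y_1, \ldots, y_r] \subseteq A$ gives the first inequality.

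For the second, take $P \in A_{a,b}$ and expand according to the degree in $K$:
$$ P(F, G+KF) = \sum_{j=0}^{b} P_j(F,G,K), \qquad P_j \in A_{a+j,b-j} \otimes \Sym^j S_k^{\vee} . $$
Suppose that $P_i = 0$ for all $i>j$. Expanding $P(F, G + K'F + KF)$ in two ways and comparing the terms of degree $j$ in $K$, we find that
$$ P_j(F, G+K'F, K) = P_j(F,G,K) . $$
In other words, the coefficients of the top term are invariants. Filtering $A_{a,b}$ by the degree of the top term, we obtain
$$ \dim A_{a,b} \leq \sum_{j=0}^{b} \binom{j+r-1}{j} \dim I_{a+j,b-j} . $$
We multiply by $s^a t^b = s^{a+j} t^{b-j} (t/s)^j$ and sum over $a$ and $b$.
\end{proof}

We combine the two counts by exponential weighting, as in the proof of Chernoff's bound.

\begin{proposition}
\label{Counting}
Let $Z \subseteq \Hb$ be a subvariety of codimension $c$, and let $\alpha \geq 0$ be a real number. If $\OO(\alpha,1)|_Z$ is not big, then for all $0 < u,v < 1$,
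\begin{equation}
\label{Basic}
(q-c) \log (1 + \alpha uv) \leq m\, \ell(u) + r\, \ell(v) .
\end{equation}
\end{proposition}

\begin{proof}
We first observe that $I_{a,b} = 0$ whenever $a < \alpha b$. Otherwise $\OO(a,b)|_Z$ would be effective. The class $\OO(\alpha,1)$ is a positive combination of $\OO(a,b)$ and an ample class $\OO(a_0,1)$ with $a_0 \gg 0$, so its restriction to $Z$ would be big.

It follows that $h_I(s,t) \leq h_I(sz, tz^{-\alpha})$ for $1 \leq z < 1/s$. Together with Lemma \ref{TwoCounts}, this gives, for $t<s$,
\begin{equation}
\label{Series}
h_A(s,t) \leq \left( \frac{1 - tz^{-\alpha}}{1 - t/s} \right)^{r} h_A(sz, tz^{-\alpha}) .
\end{equation}

We now let $s$ and $t$ tend to $1$. The series $h_A$ is unchanged when the ideal of $\widehat{Z}$ is replaced by an initial ideal. The quotient by a monomial ideal has a finite filtration whose factors are shifts of coordinate rings of coordinate subspaces. Therefore, for $\sigma, \lambda > 0$,
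$$ \lim_{\epsilon \to 0^+} \epsilon^{\dim \widehat{Z}} h_A(e^{-\epsilon \sigma}, e^{-\epsilon \lambda}) = \Lambda(\sigma,\lambda) := \sum_{i+j = \dim \widehat{Z}} n_{ij} \sigma^{-i} \lambda^{-j} , $$
where the $n_{ij}$ are nonnegative integers, not all zero. (They are the multidegrees of $\widehat{Z}$; see Chapter 8 of \cite{MS}.) If $n_{ij} \neq 0$, then $i \leq m$, and hence $j \geq q+r-c$.

Substitute $s = e^{-\epsilon v}$, $t = e^{-\epsilon}$ and $z = e^{\epsilon uv}$ in (\ref{Series}). In the limit we obtain
\begin{align*}
\Lambda(v,1) & \leq \left( \frac{1+\alpha uv}{1-v} \right)^{r} \Lambda \big( v(1-u),\, 1 + \alpha uv \big) \\
& \leq \left( \frac{1+\alpha uv}{1-v} \right)^{r} (1-u)^{-m} (1+\alpha uv)^{-(q+r-c)} \Lambda(v,1) .
\end{align*}
Dividing by $\Lambda(v,1) > 0$ and taking logarithms gives (\ref{Basic}).
\end{proof}

The connection with complete families is provided by the following standard observation.

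\begin{lemma}
\label{Swept}
Let $W \subseteq \Hb$ be the Zariski closure of the union of all complete curves in $H$. Then $\OO(\Delta)$ is not big on any irreducible component of $W$.
\end{lemma}

\begin{proof}
Let $Z$ be a component. The irreducible complete curves of $H$ that lie in $Z$ are dense in $Z$, and $\Delta$ has degree zero on each of them. By Kodaira's lemma, a big line bundle has positive degree on every irreducible curve not contained in some fixed proper closed subset.
\end{proof}

\section{The Effective Cone}

Proposition \ref{Counting} bounds $\tau$ from above. To prove Theorem \ref{ConeTheorem} we need two lower bounds, one for each of the cases $m \geq r$ and $r \geq m$. In this section $Z = \Hb$, so that $A$ is a polynomial ring and, for $b \geq 0$,
$$ I_{a,b} = H^0(\Hb, \OO(a,b)) = H^0 \big( \PP(S_{d_1}), \Sym^b E^{\vee} \otimes \OO(a) \big) . $$

\begin{proposition}
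\label{FirstLower}
We have $\tau \geq m/(q+r)$.
\end{proposition}

\begin{proof}
Give each $S_j$ a $U(N+1)$-invariant inner product. Let $K_1, \ldots, K_r$ be an orthonormal basis of $S_k$, and let $X_i$ be the endomorphism $(F,G) \mapsto (0, K_iF)$ of $S_{d_1} \oplus S_{d_2}$. The operators $\sum X_i^* X_i$ and $\sum X_i X_i^*$ commute with $U(N+1)$ and have the same trace $T>0$. By Schur's lemma, the first is $T/m$ times the projection to $S_{d_1}$, and the second is $T/(q+r)$ times the projection to $S_{d_2}$.

For an endomorphism $X$, let $\partial_X$ be the derivation of $A$ that sends a linear function $y$ to $y \circ X$. Then $[\partial_X, \partial_Y] = \partial_{[Y,X]}$, and $\partial_{X^*}$ is adjoint to $\partial_X$ for the induced inner product on polynomials. If $P \in I_{a,b}$, then $\partial_{X_i} P = 0$ for all $i$. Hence
$$ 0 \leq \sum_i \| \partial_{X_i^*} P \|^2 = \sum_i \big\langle [\partial_{X_i}, \partial_{X_i^*}] P, P \big\rangle = T \left( \frac{a}{m} - \frac{b}{q+r} \right) \|P\|^2 . $$
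For $P \neq 0$ this is the desired inequality.
\end{proof}

The second lower bound comes from the semistability of $E$, which we prove by restricting to lines. (The splitting of $E$ on lines is studied in \cite{Mar}.) We need one fact from combinatorics, the normalized matching property. In a finite product of finite chains, a set of elements of rank $i$ occupies no larger a proportion of its level than its upper shadow does in rank $i+1$. See Chapter 4 of \cite{And}.

\begin{lemma}
\label{Growth}
Let $F,F' \in S_{d_1}$ be general, and let $B = S/(F,F')$. For every $0 \leq i < d_2$ and every subspace $V \subseteq B_i$,
$$ \frac{\dim S_1 V}{\dim B_{i+1}} \geq \frac{\dim V}{\dim B_i} . $$
\end{lemma}

\begin{proof}
The spaces $B_i$ form vector bundles over the set of regular sequences $(F,F')$, and they are nonzero because $N \geq 2$. The subspaces that violate the inequality form closed subsets of the associated Grassmann bundles. The statement is therefore an open condition, and it is enough to check it for $(F,F') = (x_0^{d_1}, x_1^{d_1})$. In this case, replacing $V$ by the span of its leading monomials does not increase $\dim S_1V$. For a span of monomials, the inequality is the normalized matching property.
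\end{proof}

In the next proof we differentiate a family of sections with respect to its parameter, a device familiar from \cite{EKL}.

\begin{proposition}
\label{Semistable}
The bundle $E$ is slope semistable.
\end{proposition}

\begin{proof}
Let $\mathcal{L} \subseteq E$ be a nonzero saturated subsheaf. It is a subbundle outside a set of codimension two. Choose $F$ general, and then $F'$ general, so that $\mathcal{L}$ is a subbundle along the line $\Gamma$ joining $[F]$ and $[F']$. Let $B = S/(F,F')$ and $b_j = \dim B_{d_2 - jd_1}$. Since $S \cong \CC[F,F'] \otimes B$ as a graded $\CC[F,F']$-module, we have
$$ E|_{\Gamma} \cong \bigoplus_{j \geq 0} \OO_{\Gamma}(j) \otimes B_{d_2 - jd_1} . $$
In particular $\mu = \sum j b_j / \sum b_j$. Let $E^{\geq j}$ be the sum of the summands of degree at least $j$. Its fiber at $[F]$ consists of the multiples of $F'^j$ in $(S/F)_{d_2}$.

Let $L \subseteq (S/F)_{d_2}$ be the fiber of $\mathcal{L}$ at $[F]$, and put
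$$ L_j = \{ P \in (S/F)_{d_2 - jd_1} \mid P F'^j \in L \} . $$
The image $\overline{L}_j$ of $L_j$ in $B_{d_2-jd_1}$ has dimension $\dim L_j - \dim L_{j+1}$. The subbundles $E^{\geq j}$ induce a filtration of $\mathcal{L}|_{\Gamma}$ whose $j$th quotient embeds in a sum of copies of $\OO_{\Gamma}(j)$. The rank of $\mathcal{L}|_{\Gamma} \cap E^{\geq j}$ is at most the dimension of the intersection of the fibers at $[F]$. Therefore
\begin{equation}
\label{DegreeBound}
\deg \mathcal{L} \leq \sum_{j \geq 1} \dim L_j = \sum_j j \dim \overline{L}_j, \qquad \rk \mathcal{L} = \sum_j \dim \overline{L}_j .
\end{equation}

Now keep $F$ fixed and let $F'$ vary. Near the general $F'$ the spaces $L_j$ form a vector bundle. Given $P \in L_j$ and $F'' \in S_{d_1}$, we can thus extend $P$ to a holomorphic family $P(\epsilon)$ with $P(\epsilon)(F' + \epsilon F'')^j \in L$. For $j \geq 1$, differentiating at $\epsilon = 0$ gives
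$$ \big( j F'' P + F' \dot{P}(0) \big) F'^{j-1} \in L . $$
Hence $S_{d_1} \overline{L}_j \subseteq \overline{L}_{j-1}$. By Lemma \ref{Growth}, the ratio $\dim \overline{L}_j / b_j$ is a nonincreasing function of $j$ for $0 \leq j \leq d_2/d_1$. The average of $j$ with weights $\dim \overline{L}_j$ is therefore at most its average with weights $b_j$. By (\ref{DegreeBound}), we conclude that $\deg \mathcal{L} / \rk \mathcal{L} \leq \mu$.
\end{proof}

Semistability limits the number of sections, as in the Le Potier--Simpson estimate (see Section 3.3 of \cite{HL}). This gives the second lower bound, along with a refinement of Proposition \ref{Counting} that we will need for space curves.

\begin{proposition}
\label{Refined}
We have $\tau \geq \mu$. Furthermore, for all $0 < u,v < 1$,
\begin{equation}
\label{Sharp}
q \log \big( 1 + v ( u\tau + (1-u)\mu ) \big) \leq m\, \ell(u) + r\, \ell(v) .
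\end{equation}
\end{proposition}

\begin{proof}
By the theorem of Mehta and Ramanathan \cite{MR}, a semistable bundle remains semistable on a general complete intersection curve of sufficiently large degrees. Let $Y \subset \PP(S_{d_1})$ be such a curve for $E$, cut out by hypersurfaces of degrees $f_1, \ldots, f_{m-2}$, and let $D = \prod f_i$. In characteristic zero, symmetric powers of a semistable bundle are semistable. So $\Sym^b E^{\vee} \otimes \OO(a)$ restricts to a semistable bundle of slope $D(a - \mu b)$ on $Y$. Write $\nu_{a,b}$ for the dimension of its space of sections on $Y$. Then $\nu_{a,b} = 0$ if $a < \mu b$. Otherwise, twisting down by points until the slope is negative shows that
$$ \nu_{a,b} \leq \binom{b+q-1}{b} \big( D(a - \mu b) + 1 \big) . $$

Restricting to the hypersurfaces one at a time, we find that
$$ \dim I_{a,b} \leq \sum_{j_1, \ldots, j_{m-2} \geq 0} \nu_{a - \sum j_i f_i,\, b} . $$
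In particular $I_{a,b} = 0$ for $a < \mu b$, so $\tau \geq \mu$. Summing over $a$ and $b$ gives
$$ h_I(s,t) \leq \prod_i (1 - s^{f_i})^{-1} \left( \frac{D}{(1-s)^2} + \frac{1}{1-s} \right) (1 - s^{\mu} t)^{-q} . $$
Consequently, for $\sigma, \lambda > 0$,
$$ \limsup_{\epsilon \to 0^+} \epsilon^{m+q} h_I(e^{-\epsilon \sigma}, e^{-\epsilon \lambda}) \leq \sigma^{-m} (\lambda + \mu \sigma)^{-q} . $$
On the other hand, Lemma \ref{TwoCounts} and the definition of $\tau$ give
$$ (1-s)^{-m} (1-t)^{-q-r} \leq (1 - t/s)^{-r} h_I(sz, tz^{-\tau}) $$
for $t<s$ and $1 \leq z < 1/s$. We again substitute $s = e^{-\epsilon v}$, $t = e^{-\epsilon}$ and $z = e^{\epsilon uv}$. Letting $\epsilon \to 0$, we obtain
$$ v^{-m} \leq (1-v)^{-r} \big( v(1-u) \big)^{-m} \big( 1 + \tau uv + \mu v(1-u) \big)^{-q} , $$
which is (\ref{Sharp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConeTheorem}]
If $r \geq m$, then $\tau \geq \mu = \tau_0$ by Proposition \ref{Refined}. If $m>r$, then Proposition \ref{FirstLower} gives $\tau \geq \tau_0/(1 + r/q)$, and $r/q \leq \theta$. This proves the lower bound.

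For the upper bound we use (\ref{Basic}) with $c=0$ and $\alpha = \tau$. Write $n_+ = \max(m,r)$, $n_- = \min(m,r)$ and $n_0 = \min(n_+, q)$, so that $n_- = \theta n_0$. Let $0 < \delta, w < 1$. Of the two variables $u$ and $v$, we set the one attached to $n_-$ equal to $1-\delta$, and the other equal to $wn_0/n_+$. Put $\beta = (1-\delta) \tau / \tau_0$. Then (\ref{Basic}) reads
$$ \left( 1 + \frac{\beta w n_0}{q} \right)^{q} \left( 1 - \frac{w n_0}{n_+} \right)^{n_+} \delta^{\theta n_0} \leq 1 . $$
Since $q$ and $n_+$ are both at least $n_0$, Bernoulli's inequality yields
$$ (1 + \beta w)(1-w) \delta^{\theta} \leq 1 . $$
Taking $\delta = w = 1/2$ gives $\tau/\tau_0 \leq 12$. If $\theta < 1$, we may instead take $\delta = \theta$ and $w = \sqrt{\eta}/(1+\sqrt{\eta})$, where $\eta = 1 - \theta^{\theta} \leq \theta \log(1/\theta)$. This gives
$$ \frac{\tau}{\tau_0} \leq \frac{1}{1-\theta} \cdot \frac{1+\sqrt{\eta}}{1-\sqrt{\eta}} , $$
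and the asymptotic statement follows.
\end{proof}

\section{Surfaces and Higher Dimensions}

We now compare these estimates with the slope $\rho$ of the discriminant. Put $e_i = d_i - 1$. By \cite{BenDeg}, the pairs $(F,G)$ that do not define a smooth complete intersection are the zeros of a polynomial of bidegree
$$ \left( d_2 \sum_{i=0}^{N-1} (i+1) e_1^i e_2^{N-1-i}, \ \ d_1 \sum_{i=0}^{N-1} (N-i) e_1^i e_2^{N-1-i} \right) . $$
Thus
$$ \rho = \frac{d_2}{d_1} g(\xi), \qquad \text{where} \quad \xi = \frac{e_1}{e_2}, \quad g(x) = \frac{\sum_{i=0}^{N-1} (i+1) x^i}{\sum_{i=0}^{N-1} (N-i) x^i} . $$
When $d_1 = 1$ we have $\rho = d_2/N = \mu$, so $\Delta$ is extremal by Proposition \ref{Refined}, in agreement with \cite{Ben}. From now on we assume that $d_1 \geq 2$.

We will use the bound
\begin{equation}
\label{gBound}
g(x) \geq \frac{1}{1 + (N-1)(1-x)} \qquad (0 \leq x \leq 1) .
\end{equation}
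After clearing denominators, this is the inequality $\sum_{i=0}^{N-1} 2i x^i \geq N(N-1) x^N$, which holds because $x^i \geq x^N$.

There are three ranges to consider, according to the limit of $d_1/d_2$. The following lemma describes the two extreme ones.

\begin{lemma}
\label{Expansions}
Fix $N \geq 3$.
\begin{enumerate}
\item If $d_1/d_2 \to 1$, then
$$ \rho = 1 + \tfrac{4-N}{3}\, \omega + o(\omega), \qquad \frac{m}{q} = 1 - N\omega + o(\omega), \qquad \frac{r}{q} = O(\omega^N) . $$
\item If $d_1/d_2 \to 0$, then $\xi \leq \omega \leq 2\xi$, and
$$ \frac{\rho}{\mu} = 1 + \frac{(N+1)(N+2)}{2N}\, \xi + O(\xi^2), \qquad q \sim \frac{d_1 d_2^{N-1}}{(N-1)!} . $$
Moreover, $1/\mu = O(\xi)$ and $m/q = O(\xi^{N-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\omega = k/d_2$ and $1 - \xi = \omega + o(\omega)$. Since $g(1) = 1$ and $g'(1) = (N-1)/3$, we obtain the formula for $\rho$. The other two statements follow from
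$$ \frac{m}{q+r} = \prod_{i=1}^N \left( 1 - \frac{k}{d_2+i} \right), \qquad \frac{r}{q+r} = \prod_{i=1}^N \frac{k+i}{d_2+i} . $$

In the second case $\omega = d_1/d_2$, and $\xi \leq \omega \leq 2\xi$ because $d_1 \geq 2$. Expanding $g$ at the origin gives
$$ \rho = \frac{1}{N\omega} \left( 1 + \frac{N+1}{N} \xi + O(\xi^2) \right) . $$
We have $\frac{d_1}{k+i} = \omega \big( 1 + \omega - \frac{i}{d_2} + O(\xi^2) \big)$ for $1 \leq i \leq N$, and $\omega - \frac{1}{d_2} = \xi + O(\xi^2)$. Hence
$$ \frac{1}{\mu} = \prod_{i=1}^N \left( 1 + \frac{d_1}{k+i} \right) - 1 = N\omega \left( 1 + \frac{N+1}{2} \xi + O(\xi^2) \right) . $$
The product of these two expansions is the formula for $\rho/\mu$. The remaining claims follow from $q = r/\mu$, $r \sim d_2^N/N!$ and $m = O(d_1^N)$.
\end{proof}

The intermediate range comes down to an inequality in one variable.

\begin{lemma}
\label{Middle}
Let $N \geq 4$, $0<x<1$ and $y = 1-x$. There exist $0 < u,v < 1$ such that
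$$ (1 - y^N) \log \left( 1 + \frac{g(x)}{x} uv \right) > x^N \ell(u) + y^N \ell(v) . $$
\end{lemma}

\begin{proof}
Let $p = x^2 + y^2$, and take $u = y$ and $v = x^2/p$. Put
$$ \Sigma_N = 1 + y + \cdots + y^{N-1}, \qquad C_N = 1 + (N-1)y + \frac{xy}{2p} . $$
By (\ref{gBound}) and the inequality $\log(1+z) \geq 2z/(2+z)$, the left-hand side is at least $uv \Sigma_N / C_N$. It therefore suffices to prove that
\begin{equation}
\label{Reduced}
\frac{C_N}{\Sigma_N} \cdot \frac{x^N \ell(u) + y^N \ell(v)}{uv} < 1 .
\end{equation}

Both $x^N C_N/\Sigma_N$ and $y^N C_N / \Sigma_N$ are nonincreasing in $N$. For the first, note that $x(C_N + y) \leq C_N$. For the second, note that $C_N \geq Ny$ gives $C_{N+1}/C_N \leq (N+1)/N$, while $y \Sigma_N / \Sigma_{N+1} = 1 - 1/\Sigma_{N+1} \leq N/(N+1)$. We may thus assume that $N=4$.

From $\ell(z) \leq z/\sqrt{1-z}$ we get
$$ \frac{x^4 \ell(u) + y^4 \ell(v)}{uv} \leq p \left( x^{3/2} + \frac{y^2}{\sqrt{p}} \right) , $$
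and a direct expansion shows that
$$ p\, C_4 = \Sigma_4 - \tfrac{1}{2} xy (10y - 1) . $$
If $y \geq 1/10$, then $pC_4 \leq \Sigma_4$. Since $\sqrt{p} \geq y$, the left-hand side of (\ref{Reduced}) is then at most $x^{3/2} + y < 1$. If $y \leq 1/10$, then $pC_4/\Sigma_4 \leq 1 + y/2$. Since $p \geq 1/2$, the left-hand side of (\ref{Reduced}) is then at most
$$ (1 + y/2)(1 - y + \sqrt{2}\, y^2) \leq (1+y/2)(1-y/2) < 1 . \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
By Lemma \ref{Swept}, the second assertion follows from the first. Suppose that the first fails for every $\kappa$. Then there is a sequence of pairs with $d_2 \to \infty$, and subvarieties of codimension $c = o(\omega q)$ on which $\OO(\Delta)$ is not big. By Proposition \ref{Counting}, the function
$$ \Phi(u,v) = \left( 1 - \frac{c}{q} \right) \log(1 + \rho uv) - \frac{m}{q} \ell(u) - \frac{r}{q} \ell(v) $$
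is nowhere positive. After passing to a subsequence, we may assume that $d_1/d_2$ converges to some $x \in [0,1]$.

Suppose that $0<x<1$. Then $m/(q+r) \to x^N$, $r/(q+r) \to (1-x)^N$ and $\rho \to g(x)/x$. For the values $u,v$ of Lemma \ref{Middle}, the number $\Phi(u,v)$ has a positive limit, a contradiction.

Suppose that $x=1$, and take $u = \omega$ and $v = 1 - \omega^2$. By Lemma \ref{Expansions}, the three terms of $\Phi$ are, up to sign,
$$ \omega + \left( \tfrac{4-N}{3} - \tfrac{1}{2} \right) \omega^2 + o(\omega^2), \qquad \omega + \left( \tfrac{1}{2} - N \right) \omega^2 + o(\omega^2), \qquad O\big(\omega^N \log \tfrac{1}{\omega}\big) . $$
Hence $\Phi(u,v) = \frac{2N+1}{3} \omega^2 + o(\omega^2)$, which is eventually positive. This step only requires $N \geq 3$.

Finally, suppose that $x=0$, and take $u = 1 - \xi^2$ and $v = \xi/\mu$. The three terms are now
$$ \xi + \left( \tfrac{(N+1)(N+2)}{2N} - \tfrac{1}{2} \right) \xi^2 + o(\xi^2), \qquad O\big(\xi^{N-1} \log \tfrac{1}{\xi}\big), \qquad \xi + O(\xi^3) . $$
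Since $N \geq 4$, the second is $o(\xi^2)$. So $\Phi(u,v)$ is again eventually positive, and the proof is complete.
\end{proof}

The same inequality gives a bound that holds with no exceptions.

\begin{corollary}
For all $N \geq 2$, the complete curves in $H$ are contained in a closed subset of dimension at most $4N(m+r)$.
\end{corollary}

\begin{proof}
Let $Z$ be a component, of codimension $c$, of the set $W$ in Lemma \ref{Swept}. By (\ref{gBound}) we have $\rho \geq 1/N$, so $\log(1 + \rho/4) \geq 1/(4N+1)$. Taking $u=v=1/2$ in (\ref{Basic}), we get $q - c \leq (4N+1)(m+r) \log 2$. Therefore $\dim Z = m + q - c - 2 \leq 4N(m+r)$.
\end{proof}

If the degrees are fixed with $d_1 \geq 2$ and $k \geq 2$, this dimension is a vanishing proportion of $\dim H$ as $N \to \infty$.

\section{Space Curves}

When $N=3$ and $d_2$ is much larger than $d_1$, the argument of Section 4 fails by a logarithmic factor. We remove this factor by using Proposition \ref{Refined} in place of Proposition \ref{Counting}. As before, we start with the inequality needed in the intermediate range.

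\begin{lemma}
\label{MiddleCurves}
Let $N=3$, $0<x<1$ and $y=1-x$. Put $Q = 1-y^3$, $\bar{\mu} = y^3/Q$ and $\bar{\rho} = g(x)/x$. There exist $0<u,v<1$ such that
$$ Q \log \big( 1 + v(u \bar{\rho} + (1-u) \bar{\mu}) \big) - y^3 \ell(v) > x^3 \ell(u) . $$
\end{lemma}

\begin{proof}
We have
$$ \bar{\rho}\, Q - 1 = \frac{xy(1 + 4x - 3x^2)}{3 + 2x + x^2} > 0 , $$
so $\bar{\rho} > 1/Q = 1 + \bar{\mu}$. Thus $u\bar{\rho} + (1-u)\bar{\mu} \geq \bar{\mu} + u$. Given $u$, we take $v = Qu/(\bar{\mu}+u)$, so that $1-v = y^3(1+Qu)/(y^3+Qu)$. The left-hand side is then at least
$$ \Psi(u) = \log(1+Qu) - y^3 \log \left( 1 + \frac{Qu}{y^3} \right) = \int_0^u \frac{Q^3 s \, ds}{(1+Qs)(y^3+Qs)} . $$
Write $Q = x\Sigma$, where $\Sigma = 1+y+y^2$.

Suppose that $y \geq 0.52$, and take $u = 1/2$. For $0 \leq s \leq 1/2$ the denominator of the integrand is at most $(1+Q/2)(1-Q/2) \leq 1$. Hence $\Psi(1/2) \geq x^3 \Sigma^3/8$. This exceeds $x^3 \log 2$, because $\Sigma^3 > 5.7 > 8 \log 2$.

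Suppose that $y \leq 0.52$, and take $u=y$. We use the inequalities $2z/(2+z) \leq \log(1+z) \leq z/\sqrt{1+z}$, together with $y^2 + Q \geq 1$. They give
$$ \Psi(y) \geq \frac{2Qy}{2+y} - Qy^2 = xy \cdot \frac{2 - y^2 - 3y^3 - y^4}{2+y} . $$
Since $3y^2 + y^3 < 1$, the numerator exceeds $2 - y - y^2 = x(2+y)$. Therefore $\Psi(y) > x^2 y \geq x^3 \ell(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CurveTheorem}]
By Lemma \ref{Swept}, it is enough to show that $\Delta$ is big. Suppose that this fails for infinitely many pairs $4 \leq d_1 < d_2$. For these pairs $\tau = \rho$, and we may assume that $d_1/d_2$ converges to some $x \in [0,1]$. The case $x=1$ was excluded for all $N \geq 3$ in the proof of Theorem \ref{MainTheorem}. If $0<x<1$, we divide (\ref{Sharp}) by $q+r$ and pass to the limit, contradicting Lemma \ref{MiddleCurves}.

It remains to treat $x=0$. By Lemma \ref{Expansions}, we have $\rho/\mu = 1 + \frac{10}{3}\xi + O(\xi^2)$ and $q \xi^2 \sim \frac{1}{2} d_1 e_1^2$. Put $w = \frac{7}{3} \xi$, and take $u = \frac{7}{10}$ and $v = w/\mu$. Then
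$$ v \big( u\rho + (1-u)\mu \big) = w + w^2 + O(\xi^3), \qquad \mu\, \ell(v) = w + O(\xi^3) . $$
It follows that
$$ q \log \big( 1 + v(u\rho + (1-u)\mu) \big) - r\, \ell(v) \sim \frac{qw^2}{2} \sim \frac{49}{36} d_1 e_1^2 . $$
On the other hand, the ratio
$$ \frac{m}{d_1 e_1^2} = \frac{(d_1+1)(d_1+2)(d_1+3)}{6 d_1 (d_1-1)^2} $$
decreases with $d_1$, and equals $35/36$ when $d_1 = 4$. Since $35 \log(10/3) < 43$, we have $m\, \ell(u) < \frac{43}{36} d_1 e_1^2$. This contradicts (\ref{Sharp}).
\end{proof}

Any given pair of degrees can be tested directly with (\ref{Sharp}). For curves of type $(7,14)$, for example, we have $m = r = 120$, $q = 560$ and $\rho = 866/699$. With $\tau = \rho$ and $u=v=3/5$, the left-hand side of (\ref{Sharp}) would exceed $226$, while the right-hand side is less than $220$. Hence $\Delta$ is big, and the general curve of this type belongs to no complete curve in $H$.

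\end{document}
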